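\documentclass[11pt,reqno]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\Str}{Str}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\U}{U}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\kg}{\mathfrak g}
\newcommand{\cA}{\mathcal A}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cI}{\mathcal I}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
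\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Higher localised $\widehat A$-genera for proper actions: a local obstruction and a converse}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a discrete group $\Gamma$ act properly and isometrically on a complete spin $n$-manifold, and let $g\in\Gamma$ have order $r$. Suppose that the set of points moved a distance at most $R$ by $g$ is compact modulo the centraliser of $g$. We show that if some higher localised $\widehat A$-genus at $g$ is non-zero, then the scalar curvature is at most $C_nr^2/R^2$ somewhere on this set. The genus may be formed with any cohomology class of the centraliser. For cocompact actions, letting $R\to\infty$ proves the conjecture of Guo and Mathai.

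We also prove a converse for cocompact actions whose isotropy representations are faithful and of complex type. All of these genera vanish if and only if some multiple of the product of the manifold with a power of the K3 surface is equivariantly spin bordant to a manifold with an invariant metric of positive scalar curvature.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Guo and Mathai \cite{GM} attached numerical invariants, the higher localised $\widehat A$-genera, to proper cocompact actions of discrete groups on spin manifolds. They conjectured that these numbers obstruct invariant metrics of positive scalar curvature (PSC). In this paper we prove a local and quantitative strengthening of their conjecture. We then show that, for a large class of actions, there is no further obstruction up to stable rational bordism.

For free actions the invariants are the higher $\widehat A$-genera of Gromov--Lawson \cite{GL83}. Classes generated in degree at most $2$ were treated by Mathai \cite{Mathai} and Hanke--Schick \cite{HS}. Recently Ma, Wang, Xie, Yu and Zhu \cite[Theorems 1.1 and 1.2]{MWXYZ} proved vanishing in all degrees and deduced a rational converse. Their proof builds on a deformation of metrics introduced by OpenAI \cite{OA1,OA2}.

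Now let $M$ be a proper $\Gamma$-spin manifold. Let $g\in\Gamma$ have centraliser $Z^g$, and suppose that $M^g/Z^g$ is compact. A class $\alpha\in H^*(Z^g,\C)\cong H^*(\underline BZ^g,\C)$ pulls back to $M^g/Z^g$, where it is represented by a closed invariant form $\omega_\alpha$ on $M^g$. The associated \emph{higher localised $\widehat A$-genus} is
\begin{equation}\label{eq genus}
\widehat A_g(M,\alpha)=\int_{M^g}c^g\,\cA_g\wedge\omega_\alpha .
\end{equation}
Here $c^g$ is a cut-off function for the action of $Z^g$, and $\cA_g$ is the Atiyah--Singer fixed-point form of the Dirac operator, recalled in \eqref{eq form}. The genera of \cite{GM} are those for which $\alpha$ is restricted from $\Gamma$.

\begin{conjecture}[{\cite[Conjecture 1.1]{GM}}]\label{conj}
Let $M$ be connected and $M/\Gamma$ compact. If $M$ has an invariant PSC metric, then $\widehat A_g(M,\alpha)=0$ for all $g\in\Gamma$ and $\alpha\in H^*(\underline B\Gamma,\R)$.
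\end{conjecture}

The main theorem of \cite{GM} extends a fixed-point formula of Wang--Wang \cite{WW} and yields the conjecture for classes generated in degree at most $2$. It assumes that $H^1(M)=0$, that the conjugacy class of $g$ has polynomial growth, that $g$ is regular for a certain cocycle, and that $M^g$ is connected. Guo \cite{Guo} has removed the last two assumptions.

Our first result needs none of these assumptions, and it uses the curvature only on the set
\[
M_R=\{x\in M: d(x,gx)\le R\}.
\]

\begin{theorem}\label{thm main1}
For each $n$ there is a constant $C_n$ with the following property. Let $M$ be a proper $\Gamma$-spin $n$-manifold with a complete invariant metric of scalar curvature $\kappa$. Let $g\in\Gamma$ have finite order $r$, and let $R>0$ be such that $M_R/Z^g$ is compact. If $\widehat A_g(M,\alpha)\neq0$ for some $\alpha\in H^*(Z^g,\C)$, then
\[
\min_{M_R}\kappa\le \frac{C_n\,r^2}{R^2}.
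\]
\end{theorem}

This is an analogue for group actions of Gromov's band-width inequalities \cite{Gromov}, with the displacement of $g$ in place of the width. The exponent of $R$ is optimal. The theorem has content even for finite groups, where Conjecture \ref{conj} is classical; see subsection \ref{subsec special}. If $M/\Gamma$ is compact, then every $R$ is allowed, and we obtain:

\begin{corollary}\label{cor}
If a proper cocompact $\Gamma$-spin manifold $M$ has an invariant PSC metric, then $\widehat A_g(M,\alpha)=0$ for all $g\in\Gamma$ and all $\alpha\in H^*(Z^g,\C)$. In particular, Conjecture \ref{conj} holds.
\end{corollary}

Next we turn to existence. A real representation is \emph{of complex type} if it is the sum of a trivial representation and a complex one. We call $M$ \emph{admissible} if for every $x\in M$ the representation of $\Gamma_x$ on $T_xM$ is faithful and of complex type. For an effective action on a connected $\Gamma$-spin manifold, this is automatic if each stabiliser is cyclic or of odd order, or if $\Gamma$ preserves an almost complex structure. Let $K$ be a K3 surface with the trivial action.

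\begin{theorem}\label{thm main2}
For an admissible, proper, cocompact $\Gamma$-spin manifold $M$, the following are equivalent.
\begin{enumerate}[(i)]
\item $\widehat A_g(M,\alpha)=0$ for all $g\in\Gamma$ and all $\alpha\in H^*(Z^g,\C)$.
\item For some $k\ge0$ and $l\ge1$, there is a proper cocompact $\Gamma$-spin bordism from $l$ copies of $M\times K^k$ to a manifold with an invariant PSC metric.
\end{enumerate}
\end{theorem}

The classes restricted from $\Gamma$ would not suffice in (i); see Remark \ref{rem example}.

\begin{remark}
We have not determined the best constant in Theorem \ref{thm main1}. We also do not know whether Theorem \ref{thm main2} holds without admissibility, or with $k=0$. Our arguments do not use $C^*_r(\Gamma)$, and we make no claim about extending the trace formula of \cite{GM}.
\end{remark}

To prove Theorem \ref{thm main1}, we enlarge the metric until a map to a Rips complex has very small derivative. The scheme for doing so, with one graph deformation for each coordinate and repeated in rounds, is that of \cite{OA1,OA2} and \cite[section 4]{MWXYZ}. It has its origin in Schoen and Yau's use of Jang's equation \cite{SY}. We claim no novelty for the scheme, but we prove in full the version that we need, whose constant depends only on $n$. We make it equivariant by means of a random colouring, and finish with a measured Lefschetz formula in the spirit of \cite{Connes,HL}.

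Theorem \ref{thm main2} is an equivariant counterpart of the rational existence theorem of Gromov--Lawson \cite{GL80}; for circle actions see Wiemeler \cite{Wiemeler}. Its proof uses the Conner--Floyd method \cite{CF} and a reduction to finite groups modelled on \cite{Lueck}. The main point is that projective bundles and Fano complete intersections provide enough PSC manifolds.

Section \ref{sec prelim} collects the topological and index-theoretic tools, and section \ref{sec stretch} constructs the deformation. Theorem \ref{thm main1} and Corollary \ref{cor} are proved in section \ref{sec local}, and Theorem \ref{thm main2} in section \ref{sec existence}.

\section{Preliminaries}\label{sec prelim}

\subsection{Notation}
Discrete groups are countable, and manifolds need not be connected. A \emph{$\Gamma$-spin manifold} is a spin manifold with a $\Gamma$-action and a lift of this action to the spin structure. We write $\Delta=\dv\nabla$.

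A cut-off function for a proper cocompact action of a group $Z$ on $X$ is a function $0\le c\in C_c^\infty(X)$ whose translates sum to $1$. Inserting $\sum_z z\cdot c=1$ and changing variables gives
\begin{equation}\label{eq cutoff}
\int_Xc\,d\beta=0,\qquad \int_{X\times X}c(x)k(x,y)=\int_{X\times X}c(y)k(x,y)
\end{equation}
for invariant forms $\beta$ (twisted by the orientation bundle), and for diagonally invariant densities $k$ such that the integrals converge absolutely.

\begin{lemma}\label{lem cocompact}
If $M/\Gamma$ is compact, then $M_R/Z^g$ is compact for every $R\geq 0$.
\end{lemma}
\begin{proof}
Choose a compact set $L$ with $\Gamma L=M$. If $x\in L$ and $\gamma x\in M_R$, then $\gamma^{-1}g\gamma$ moves $x$ by at most $R$. By properness this leaves finitely many possibilities for $\gamma^{-1}g\gamma$, and hence for the coset $Z^g\gamma$.
\end{proof}

\subsection{Fixed-point forms and Chern characters}
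For $\zeta\in\U(1)$, put
\[
G_\zeta(x)=\big(\zeta e^{x/2}-\zeta^{-1}e^{-x/2}\big)^{-1}.
\]
The normal bundle of $M^g$ has even rank. Split it formally into oriented planes with Euler forms $x_i$, so that the lift of $g$ is the product of elements $\zeta_i\in\U(1)=\Spin(2)$. Then
\begin{equation}\label{eq form}
\cA_g=\widehat A(M^g)\prod_iG_{\zeta_i}(x_i).
\end{equation}
This is the integrand of \cite{GM}, with the square root there normalised by the lift of $g$.

For an equivariant bundle $E$, put $\ch_gE=\sum_\lambda\lambda\ch E_\lambda$, where $E_\lambda$ is the $\lambda$-eigenbundle of $g$ over the fixed set. On a closed manifold, the equivariant index of the Dirac operator twisted by $E$ is $\int_{M^g}\cA_g\ch_gE$; see \cite[chapter 6]{BGV}. By Stokes' theorem, the genera \eqref{eq genus} are independent of choices and invariant under proper cocompact $\Gamma$-spin bordism.

\begin{theorem}[L\"uck--Oliver {\cite[section 3]{LO1}, \cite[section 5]{LO2}}]\label{thm LO}
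Let $\cP$ be a proper cocompact $Z$-CW complex, and let $K_Z(\cP)$ be the Grothendieck group of complex $Z$-vector bundles on $\cP$.
\begin{enumerate}[(i)]
\item Every $Z$-vector bundle on an invariant subcomplex is a summand of the restriction of a $Z$-vector bundle on $\cP$.
\item The maps $\ch_h$ give a natural isomorphism $K_Z(\cP)\otimes\C\cong\bigoplus_{(h)}H^{\mathrm{ev}}(\cP^h/Z^h,\C)$. The sum is over conjugacy classes of $Z$, and $Z^h$ is the centraliser of $h$ in $Z$.
\end{enumerate}
\end{theorem}

\subsection{A measured Lefschetz formula}\label{subsec families}
Let $Z$ act properly, cocompactly and isometrically on a Riemannian $n$-manifold $(X,\kg_0)$. We call a smooth tensor on $X$ \emph{bounded} if it and each of its covariant derivatives are bounded.

Let $\Omega$ be a compact metrisable $Z$-space. By a \emph{family} of tensors we mean a $Z$-equivariant assignment $\omega\mapsto T_\omega$ of uniformly bounded tensors that is continuous in $C^\infty_{\mathrm{loc}}$. Metrics are always assumed to be at least $\kg_0$. A family of vector bundles is given by a family of functions with values in the finite-rank projections on a unitary representation of $Z$, and it carries the projected connection.

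\begin{proposition}\label{prop Lefschetz}
Let $X$ be $Z$-spin and even-dimensional, and let $\mu$ be an invariant probability measure on $\Omega$. Let $g\in Z$ be a central element of finite order that acts trivially on $\Omega$. Consider families of metrics $\kg_\omega$, graded bundles $E_\omega$, and odd self-adjoint endomorphisms $\Psi_\omega$ of $E_\omega$. Let $D_\omega$ be the twisted Dirac operators. If $(D_\omega+\Psi_\omega)^2\ge\delta>0$ for all $\omega$, then
\[
\int_\Omega\int_{X^g}c\,\cA_g(\kg_\omega)\,(\ch_gE^+_\omega-\ch_gE^-_\omega)\,d\mu(\omega)=0 .
\]
\end{proposition}
\begin{proof}
Put $B_\tau=D+\tau\Psi$ for $\tau\in[0,1]$. The geometry is uniformly bounded. So the kernels of $e^{-tB_\tau^2}$ and their derivatives satisfy Gaussian bounds uniformly in $\omega$, and they depend continuously on $\omega$. For an equivariant family $A$ of operators with such kernels, set
\[
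\Str_g(A)=\int_\Omega\int_Xc(x)\str k_{gA_\omega}(x,x)\,d\mathrm{vol}_{\kg_\omega}(x)\,d\mu(\omega).
\]
Since $g$ fixes $\omega$, it commutes with $A_\omega$. Given a second such family $A'$, the $\mu$-average of the density $\str\big(k_{gA_\omega}(x,y)k_{A'_\omega}(y,x)\big)$ is diagonally invariant. Hence $\Str_g$ vanishes on supercommutators, by \eqref{eq cutoff}.

The derivatives of $\Str_ge^{-tB_\tau^2}$ in $t$ and $\tau$ are $-\Str_g(B_\tau^2e^{-tB_\tau^2})$ and $-t\Str_g([B_\tau,\Psi]e^{-tB_\tau^2})$, and so both vanish. For $\tau=1$ and $t\geq2$, write $e^{-tB^2}=e^{-B^2}e^{-(t-2)B^2}e^{-B^2}$. This shows that the kernel is uniformly $O(e^{-\delta t})$, so the constant value is $0$. For $\tau=0$, the local equivariant index theorem \cite[Theorems 6.11 and 6.16]{BGV} applies on the support of $c$, uniformly in $\omega$. It identifies the limit as $t\to0$ with the stated integral.
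\end{proof}

\section{Enlarging metrics}\label{sec stretch}

Let $(X,\kg_0)$ be as in subsection \ref{subsec families}, and put $\phi_0=\max(n+1,144)$. For a metric $\kg\ge\kg_0$, define
\[
\phi=\phi_0+\log\frac{d\mathrm{vol}_\kg}{d\mathrm{vol}_{\kg_0}}\ \ge\phi_0,\qquad S(\kg)=\kappa_\kg+2\Delta_\kg\phi-|d\phi|_\kg^2 .
\]
Thus $S(\kg)$ is the weighted scalar curvature of $\kg$ for the fixed measure $d\mathrm{vol}_{\kg_0}$. Let $\xi$ be a compactly supported section of a Hermitian bundle with connection. Expanding $\int|\nabla\xi+\frac12d\phi\otimes\xi|^2\ge0$ gives
\begin{equation}\label{eq weighted}
\int_X\Big(|\nabla\xi|^2+\frac{\kappa_\kg}4|\xi|^2\Big)d\mathrm{vol}_\kg\ge\frac14\int_XS(\kg)|\xi|^2\,d\mathrm{vol}_\kg .
\end{equation}

The aim of this section is the following statement; compare \cite[section 4]{MWXYZ}.

\begin{proposition}\label{prop stretch}
There is a constant $A_n$, depending only on $n$, such that the following holds. Let $T,\varepsilon>0$, and let $U_1,\dots,U_q$ be bounded functions with $|dU_i|_{\kg_0}\le1$. Then there are a bounded metric $\kg\ge\kg_0$ and bounded functions $w_1,\dots,w_q$ with
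\[
|w_i-U_i|\le T,\qquad |dw_i|_\kg\le\varepsilon,\qquad S(\kg)\ge\kappa_{\kg_0}-A_nT^{-2}.
\]
If the $U_i$ are families over $\Omega$, then so are $\kg$ and the $w_i$.
\end{proposition}

\subsection{The equation}
Fix a bounded metric $\kg\ge\kg_0$, to which all norms and derivatives refer. Fix also a bounded function $U$ with $|dU|\le2$, and a number $0<\eta\le1$. Write $\dv_0V=\dv V-V\phi$ for the divergence with respect to $d\mathrm{vol}_{\kg_0}$.

Choose a smooth function $\vartheta$ on $[0,\infty)$ that vanishes on $[0,\frac14]$ and satisfies $0\le\vartheta'\le1$ and $\vartheta(y)\ge y-1$. For $\rho\ge0$, put
\[
W=\sqrt{1+\eta^2\rho^2+\vartheta(\rho^2)},\qquad p=\sqrt{1-W^{-2}},\qquad p_\eta=\sqrt{p^2+\eta^2}.
\]
Then $p/\rho$ is a positive smooth function of $\rho^2$, and $p'>0$. Moreover,
\begin{equation}\label{eq W}
W\ge\rho,\qquad 0\le\frac{\rho W'}W\le2,\qquad p^2W\le\eta^2\ \text{ if }\rho\le\tfrac12,\qquad W\le3\rho\ \text{ if }\rho\ge\tfrac12 .
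\end{equation}
For $|t|<1$, let
\[
F(t,\phi)=F_1+F_2,\qquad F_1=\phi^{1/2}t,\qquad F_2=\phi^{-1}\tan^{17}(\pi t/2).
\]
Given a function $w$, put $\rho=|\nabla w|$ and $V=(p/\rho)\nabla w$. We consider the equation
\begin{equation}\label{eq pde}
\dv_0V=p_\eta\,F(w-U,\phi).
\end{equation}

\begin{lemma}\label{lem pde}
Equation \eqref{eq pde} has a unique bounded solution with $\sup|w-U|<1$. If $\kg$ and $U$ are families, then so is $w$.
\end{lemma}
\begin{proof}
We have $\nabla V=a\circ\nabla^2w$, where $a=a(\nabla w)$ is symmetric with positive eigenvalues $p'$ and $p/\rho$. So the equation is uniformly elliptic when $\rho$ is bounded. The derivative of the right-hand side with respect to $w$ is $p_\eta F_t\ge\eta$.

We use Omori's maximum principle \cite{Omori}. It says that a bounded function approaches its supremum along a sequence on which its gradient tends to $0$ and its Hessian is at most $o(1)$. Applied to the difference of two solutions, this gives uniqueness.

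For existence, replace $U$ by $\tau U$ with $0\le\tau\le1$. At $\tau=0$ the function $w=0$ is a solution. At any solution, the linearisation is uniformly elliptic with zeroth-order coefficient at most $-\eta$. It is therefore invertible between the uniform H\"older spaces $C^{2,\beta}$ and $C^{0,\beta}$, and the set of solvable $\tau$ is open. It remains to bound solutions in terms of $\eta$ and the bounds on $\kg$ and $U$.

Along a maximising sequence for $w-\tau U$, the left-hand side of \eqref{eq pde} is eventually at most a constant of this kind. Along a minimising sequence it is similarly bounded below. Since $p_\eta\ge\eta$, it follows that $|w-\tau U|$ stays a definite distance from $1$. In particular $F$ and $F_\phi$ are bounded.

Next differentiate the equation along $\nabla w$. Commuting derivatives gives
\[
\langle\nabla w,\nabla\dv_0V\rangle=\tfrac12\dv_0(a\nabla\rho^2)-\tr\big(a(\nabla^2w)^2\big)-(\mathrm{Ric}+\nabla^2\phi)(\nabla w,V).
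\]
Since $|V|\le1$, we obtain
\[
\tfrac12\dv_0(a\nabla\rho^2)-F\,\langle\nabla p_\eta,\nabla w\rangle\ge p_\eta F_t\,\rho(\rho-2)-C\rho .
\]
Along a maximising sequence for $\rho^2$, the left-hand side is at most $o(1)$. Hence $\sup\rho\le2+C/\eta$.

The interior H\"older estimate for the gradient and Schauder theory \cite[chapters 13 and 6]{GT} now bound all derivatives of $w$. So the set of solvable $\tau$ is closed. These bounds, uniqueness and the Arzel\`a--Ascoli theorem give the statement about families.
\end{proof}

\subsection{The curvature estimate}
Let $w$ solve \eqref{eq pde}, and put $\hat\kg=\kg+(W^2-1)\rho^{-2}dw\otimes dw$. This is a bounded metric, and
\[
\hat\kg^{-1}=\kg^{-1}-V\otimes V,\qquad\hat\phi=\phi+\log W,\qquad|dw|_{\hat\kg}=\rho/W\le1 .
\]

\begin{lemma}\label{lem step}
There is an absolute constant $C_0$ such that
\[
S(\hat\kg)-S(\kg)\ge\tfrac19\big(\hat\phi^{3/2}-\phi^{3/2}\big)-C_0\,\phi^{5/4}\big(|dU|_\kg^2-|dU|_{\hat\kg}^2+\eta^2\big).
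\]
\end{lemma}
\begin{proof}
The metric is unchanged on the interior of $\{\rho=0\}$, so by continuity we may work where $\rho>0$. Put $\nu=\nabla w/\rho$ and $N=1/\rho$. Let $\Sigma$ be a level set of $w$, with second fundamental form $k$ and mean curvature $H_0$. Put $H=\dv_0\nu=H_0-\nu\phi$.

The Gauss equation and the variation formula for $H_0$ give
\[
\kappa_\kg=\kappa_\Sigma-2N^{-1}\Delta_\Sigma N-2\nu H_0-H_0^2-|k|^2 .
\]
Also $\Delta\phi=\Delta_\Sigma\phi+\langle\nabla_\Sigma\log N,\nabla_\Sigma\phi\rangle+\nu\nu\phi+H_0\,\nu\phi$. With $f=\phi-\log N$, these formulas combine to
\[
S(\kg)=\big(\kappa_\Sigma+2\Delta_\Sigma f-|\nabla_\Sigma f|^2\big)-|\nabla_\Sigma\log N|^2-|k|^2-H^2-2\nu H .
\]

Put $b=1/W$, so that $b^2+p^2=1$. For $\hat\kg$, the metric on $\Sigma$ and the function $f$ are unchanged, while
\[
\hat N=WN,\qquad\hat\nu=b\nu,\qquad|\hat k|=b|k|,\qquad\hat H=bH+\nu b .
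\]
By \eqref{eq W}, $|\nabla_\Sigma\log\hat N|\le|\nabla_\Sigma\log N|$. Put $h=\dv_0V=pH+\nu p$. Then
\[
H=b\hat H+ph,\qquad \hat H\,\nu b+h\,\nu p=(\nu b)^2+(\nu p)^2=\hat H^2+h^2-H^2 .
\]
Differentiating the first identity and using the other two, we find
\[
H^2+2\nu H-\hat H^2-2\hat\nu\hat H=h^2+(\nu b)^2+(\nu p)^2+2p\,\nu h .
\]
Hence the difference $\mathcal E=S(\hat\kg)-S(\kg)$ satisfies
\[
\mathcal E\ge\tfrac1n(pH_0)^2+h^2+(\nu p)^2+2p\,\nu h .
\]

Now use the equation $h=p_\eta F$. Put $u=\nu U$, $\theta=p^2/p_\eta^2\in[0,1]$ and $J=-p_\eta F_\phi$. Since $p\,\nu\phi=pH_0-h+\nu p$, we have
\[
2p\,\nu h=2\theta h\,\nu p+2J(h-\nu p-pH_0)+2pp_\eta F_t(\rho-u).
\]
Completing the squares in $pH_0$ and $\nu p$ gives
\[
\mathcal E\ge2(1+\theta)Jh-(n+1)J^2+2pp_\eta F_t(\rho-u).
\]
Here $J=p_\eta(F_2-F_1/2)/\phi$. We also have $F_1F_2\ge0$, $F_1^2\le\phi$ and $\phi\ge n+1$. Therefore
\begin{equation}\label{eq E1}
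\mathcal E\ge p_\eta^2\big(F_2^2/\phi-3\big)+2pp_\eta F_t(\rho-u).
\end{equation}

Write $\tan(\pi t/2)=\phi^{1/8}y$. Then $F_2^2/\phi=\phi^{5/4}y^{34}$ and $F_t\le C\phi^{5/4}(1+y^{18})$, where $C$ denotes absolute constants. So $4F_t\le F_2^2/\phi+C\phi^{5/4}$. Since $\rho-u\ge-2$, it follows from \eqref{eq E1} that
\begin{equation}\label{eq E2}
\mathcal E\ge-C\phi^{5/4}(p^2+\eta^2).
\end{equation}

We claim that
\begin{equation}\label{eq E3}
\mathcal E\ge\tfrac16p^2W\phi^{1/2}-C_0\phi^{5/4}(p^2u^2+\eta^2).
\end{equation}
There are three cases.
\begin{itemize}
\item If $\rho\le\frac12$, then $p^2\le p^2W\le\eta^2$, and the claim follows from \eqref{eq E2}.
\item If $\rho\ge\frac12$ and $u\ge\rho/2$, then $u\ge\frac14$ and $W\le12$. Again \eqref{eq E2} suffices.
\item If $\rho\ge\frac12$ and $u\le\rho/2$, then \eqref{eq E1} and $F_t\ge\phi^{1/2}$ give $\mathcal E\ge p^2(\rho\phi^{1/2}-3)-3\eta^2$. The claim follows because $\rho\phi^{1/2}\ge6$ and $\rho\ge W/3$.
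\end{itemize}

Finally, $p^2u^2=|dU|^2_\kg-|dU|^2_{\hat\kg}$. With $s=\log W$ we have
\[
\hat\phi^{3/2}-\phi^{3/2}\le\tfrac32\phi^{1/2}s\sqrt{1+s}\le\tfrac32\phi^{1/2}(e^s-e^{-s})=\tfrac32\phi^{1/2}p^2W .
\]
Together with \eqref{eq E3}, this proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop stretch}]
For $j\ge1$, put
\[
L_j=2^{-j},\qquad T_j=\tfrac13\big(\tfrac34\big)^jT,\qquad\lambda_j=L_j^2/T_j^2=9\big(\tfrac49\big)^jT^{-2}.
\]
We proceed in rounds. Round $j$ starts with a metric $\kg_{j-1}$ and $q$ functions, still written $U_i$, whose gradients are at most $2L_j$.

For $i=1,\dots,q$ in turn, apply Lemmas \ref{lem pde} and \ref{lem step} to $U_i/T_j$, with $\eta^2=1/q$. In doing so, multiply the current metric and $\kg_0$ by $\lambda_j$, which does not affect $\phi$, and scale back afterwards. The step moves $U_i$ by at most $T_j$ and makes its gradient at most $L_j$. The metrics only increase, so gradient bounds persist.

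Let $\beta_i\ge0$ be the decrease of the inverse metric at step $i$. Then
\[
\sum_i\beta_i(dU_i,dU_i)\le4L_j^2\,\tr_{\kg_{j-1}}\sum_i\beta_i\le4nL_j^2 .
\]
Write $\phi_j$ for the function $\phi$ at the end of round $j$. Since $\phi$ increases at every step, Lemma \ref{lem step} gives
\[
S(\kg_j)-S(\kg_{j-1})\ge\lambda_j\Big(\tfrac19\big(\phi_j^{3/2}-\phi_{j-1}^{3/2}\big)-C_0(4n+1)\phi_j^{5/4}\Big).
\]
Sum over $j\le m$ and use $\lambda_j-\lambda_{j+1}=\frac59\lambda_j$. This yields
\[
S(\kg_m)-\kappa_{\kg_0}\ge-\tfrac19\lambda_1\phi_0^{3/2}+\sum_{j\le m}\lambda_j\Big(\tfrac5{81}\phi_j^{3/2}-C_0(4n+1)\phi_j^{5/4}\Big).
\]
As $\frac32>\frac54$, the bracket is bounded below in terms of $n$ alone. So the right-hand side is at least $-A_nT^{-2}$. Since $\sum_jT_j=T$, it suffices to stop when $2^{-m}\le\varepsilon$.
\end{proof}

\section{A local PSC obstruction}\label{sec local}

\subsection{Proof of Theorem \ref{thm main1}}
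Write $Z=Z^g$. If $n$ is odd, replace $M$ and $Z$ by $M\times\R$ and $Z\times\Z$, and multiply $\alpha$ by the generator of $H^1(\Z)$. So we may assume that $n$ is even. All components of $M^g$ are then even-dimensional, and we may assume that $\alpha$ has even degree. Put
\[
\ell=\frac R{100r},\qquad T=\frac\ell4,\qquad\varrho=12r\ell .
\]
We suppose that
\begin{equation}\label{eq hypothesis}
\min_{M_R}\kappa>A_nT^{-2},
\end{equation}
and show that $\widehat A_g(M,\alpha)=0$. This proves the theorem.

\subsubsection*{Step 1: a cocompact manifold}
Choose a $Z$-invariant cocompact smooth domain containing $M_R$ in its interior, and let $X$ be its double. This is a proper cocompact $Z$-spin manifold. Give it an invariant metric $\kg_0$ that agrees with the given one near $M_R$, and regard $M_R$ as a subset of $X$.

The function $d(x,gx)$ is $2$-Lipschitz. So a path of length at most $R/4$ starting in $M_{R/2}$ stays in $M_R$, and such paths are the same in $M$ and in $X$.

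\subsubsection*{Step 2: a relative $K$-theory class}
Choose a finite union $\Lambda\subset X$ of $Z$-orbits such that every point of $X$ is at distance less than $\ell$ from $\Lambda$. Let $\cP$ be the Rips complex of probability measures on $\Lambda$ whose support has diameter at most $\varrho$. After subdivision, it is a proper cocompact $Z$-CW complex. An equivariant partition of unity gives a smooth equivariant map $f\colon X\to\cP$, with $f(x)$ supported within $\ell$ of $x$.

Let $\cP_0$ be the full subcomplex on $\Lambda\setminus M_\varrho$. Suppose that a $g$-invariant simplex has a vertex in $M_\varrho$. Then all its vertices lie in $M_{3\varrho}\subset M_{R/2}$ and are moved by at most $\varrho$, so they all lie in $M_\varrho$. Thus $\cP^g$ is a disjoint union of closed sets $Q\sqcup\cP_0^g$, with
\[
f(M^g)\subset Q,\qquad f(X^g\setminus M^g)\subset\cP_0^g .
\]

Consider the element of $K_Z(\cP)\otimes\C$ whose character is $\alpha$ on $Q/Z$, is zero on $\cP_0^g/Z$, and is zero at all other conjugacy classes. By Theorem \ref{thm LO}(ii), it exists and restricts to zero on $\cP_0$. By Theorem \ref{thm LO}(i), it is a linear combination of classes $[E^+]-[E^-]$ with $E^+|_{\cP_0}\cong E^-|_{\cP_0}$. So it suffices to prove, for each such pair, that
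\begin{equation}\label{eq goal}
\int_{X^g}c\,\cA_g(\kg_0)\,(\ch_gf^*E^+-\ch_gf^*E^-)=0 .
\end{equation}

Extend and rescale the isomorphism over $\cP_0$. This gives an invariant odd self-adjoint endomorphism $\sigma$ of $E=E^+\oplus E^-$ with
\begin{equation}\label{eq sigma}
\sigma^2>1+A_nT^{-2}+\sup_X|\kappa_{\kg_0}|\quad\text{on }\cP_0 .
\end{equation}

Choose finitely many compactly supported sections whose translates span $E^\pm$. They embed $E^\pm$ equivariantly in a trivial bundle with fibre $\ell^2(Z)^m$, locally into a finite-dimensional subspace. By approximation, averaging and functional calculus, we may assume that $\sigma$ and the projections onto $E^\pm$ are locally restrictions of smooth functions of the barycentric coordinates. By cocompactness, their derivatives are bounded.

\subsubsection*{Step 3: a random colouring}
Form the graph whose vertices are the $\langle g\rangle$-orbits $o\subset\Lambda$, two distinct orbits being adjacent if their distance is at most $6\ell$. Its degrees are less than some integer $q$. Let $\Omega$ be the compact space of proper colourings of this graph with colours $1,\dots,q$. The group $Z$ acts on $\Omega$, and $g$ acts trivially.

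There is an invariant probability measure $\mu$ on $\Omega$, given by the usual greedy procedure. Assign independent uniform labels in $[0,1]$ to the vertices. Let each vertex take the least colour not used by its neighbours of smaller label. This is almost surely well defined, since a decreasing path of length $j$ starts at a given vertex with probability at most $q^j/j!$.

Choose smooth $1$-Lipschitz functions $u_o\colon X\to[0,\ell]$, depending $Z$-equivariantly on $o$. We require $u_o$ to equal $\ell$ on the $\ell$-neighbourhood of $o$ and to be supported in its open $3\ell$-neighbourhood. For a colouring $\omega$, let $U_i$ be the sum of the $u_o$ over the orbits of colour $i$. The $U_i$ are families of $1$-Lipschitz functions, and at every point one of them equals $\ell$.

\subsubsection*{Step 4: a map with small derivative}
Apply Proposition \ref{prop stretch} to obtain families $\kg$ and $w_i$. Below, $C$ denotes constants that are independent of $\varepsilon$ and $\omega$.

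Let $O_i$ be the union of the open $3\ell$-balls about the points of colour $i$. A component of $O_i$ is a union of at most $r$ such balls. For $x\in O_i$, let $b_i(x)$ be the uniform measure on the centres of the balls in the component of $x$. It is locally constant in $x$ and supported within $6r\ell$ of $x$.

Choose a smooth function $\psi\colon\R\to[0,1]$ that equals $0$ on $(-\infty,\ell/3]$ and $1$ on $[\ell/2,\infty)$. Then $\psi(w_i)$ is supported in $O_i$, and $\sum_i\psi(w_i)\ge1$. Hence
\[
\Phi=\frac{\sum_i\psi(w_i)\,b_i}{\sum_i\psi(w_i)}\colon X\to\cP
\]
is a family of smooth maps with $|d\Phi|_\kg\le C\varepsilon$. Both $\Phi(x)$ and $f(x)$ are supported within $\varrho/2$ of $x$. So the linear homotopy from $f$ to $\Phi$ stays in $\cP$, and $\Phi(X\setminus M_R)\subset\cP_0$.

\subsubsection*{Step 5: vanishing}
Let $D$ be the Dirac operator of $\kg$ twisted by $\Phi^*E$, and let $\Psi=\Phi^*\sigma$. For $\varepsilon\leq1$, the twisting curvature and $\nabla\Psi$ have norm at most $C\varepsilon$. The Lichnerowicz formula and \eqref{eq weighted} give
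\[
(D+\Psi)^2\ge\tfrac14\big(\kappa_{\kg_0}-A_nT^{-2}\big)+\Psi^2-C\varepsilon .
\]
For small $\varepsilon$ the right-hand side is uniformly positive. This follows from \eqref{eq hypothesis} on $M_R$ and from \eqref{eq sigma} elsewhere. So Proposition \ref{prop Lefschetz} applies.

Consider the linear homotopies from $\kg_0$ to $\kg_\omega$ and from $f$ to $\Phi_\omega$. They show that the characteristic form in Proposition \ref{prop Lefschetz} differs from the one in \eqref{eq goal} by $d\beta_\omega$, where $\beta_\omega$ is a family of transgression forms on $X^g$. The average $\int_\Omega\beta_\omega\,d\mu$ is smooth and $Z$-invariant, so it contributes nothing, by \eqref{eq cutoff}. This proves \eqref{eq goal}. \qed

\begin{proof}[Proof of Corollary \ref{cor}]
If $M^g$ is non-empty, then $g$ has finite order. By cocompactness, $\inf\kappa>0$. By Lemma \ref{lem cocompact}, we may apply Theorem \ref{thm main1} with any $R$ such that $C_nr^2/R^2<\inf\kappa$.
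\end{proof}

\subsection{Special cases}\label{subsec special}

\subsubsection{Free actions}
If $g=e$, then $M_R=M$. For a free cocompact action we recover the spin case of \cite[Theorem 1.1]{MWXYZ}.

\subsubsection{Finite groups}
Let $\Gamma=\langle g\rangle$ be finite and $M$ non-compact. Suppose that $d(x,gx)$ is a proper function and that $\int_{M^g}\cA_g\neq0$. Theorem \ref{thm main1} then rules out uniformly positive scalar curvature, with no other assumption on the geometry of $M$.

For example, let $g=-1$ act on $\R^4$. There is a single fixed point, so $\widehat A_g(\R^4,1)\ne0$. Consider a smooth metric $dt^2+a(t)^2\kg_{S^3}$, where $a$ is concave, $a'''(0)<0$, and $a'$ is eventually constant.
\begin{itemize}
\item If eventually $a'=\frac12$, then $\kappa>0$. For large $t$, the curvature $\kappa$ is comparable to $t^{-2}$ and $d(x,gx)$ is comparable to $t$. So the rate $R^{-2}$ cannot be improved.
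\item If eventually $a'=0$, then $\kappa$ is uniformly positive. So one cannot drop the compactness of $M_R/Z^g$, or replace $M_R$ by the $R$-neighbourhood of $M^g$.
\end{itemize}

\section{Existence of PSC metrics up to bordism}\label{sec existence}

\subsection{Fixed-point data for finite groups}
Let $H$ be a finite group, and let $A=\Hom(H,\U(1))$. To keep track of spin lifts, choose a finite abelian group $\tilde A\supset A$ whose subgroup of squares is $A$. Put
\[
\tilde H=\{(h,\zeta)\in H\times\Hom(\tilde A,\U(1)):\zeta(a)=a(h)\text{ for all }a\in A\}.
\]
This is a central extension of $H$, and the elements of $\tilde A$ are characters of $\tilde H$.

\begin{definition}
A \emph{datum} $(F,E,\chi)$ consists of:
\begin{itemize}
\item a closed manifold $F$ with trivial $H$-action;
\item a complex $H$-vector bundle $E\to F$ with $E^H=0$, and a spin structure on $TF\oplus E$;
\item a locally constant \emph{label} $\chi\in\tilde A$ whose square is the determinant of the representation of $H$ on the fibre.
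\end{itemize}
The label lifts the action of $\tilde H$ to the spin structure of the total space of $E$.

A \emph{model} of the datum is a closed $\tilde H$-spin manifold $Y$ in which a tubular neighbourhood of $Y^H$ is isomorphic to this total space. We require $\tilde H$ to act on $Y$ through $H$, with isotropy representations of complex type.
\end{definition}

Let $\cR$ be the bordism ring of data, tensored with $\Q$ and graded by the dimension of the total space. Let $\cR^{\mathrm{ad}}$ be the span of the data with faithful fibre representations and labels in $A$. For such data, $H$ itself acts on the spin structure. If $h$ generates $H$, write $\widehat A_h\colon\cR^{\mathrm{ad}}\to\C$ for the functional $\int_F\cA_h$.

\begin{proposition}\label{prop finite}
Let $x\in\cR^{\mathrm{ad}}$ be homogeneous. If $H$ is cyclic, assume that $\widehat A_h(x)=0$ for every generator $h$. Then for some $k\geq0$ and $l\geq1$, the class $l[K]^kx$ is the datum of a closed admissible $H$-spin manifold with an invariant PSC metric.
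\end{proposition}

The proof uses two kinds of models.

\subsubsection*{Complete intersections}
Let $V$ be a non-trivial irreducible complex representation of dimension $v$, and let $\chi^2=\det V$. By Noether normalisation, there are invariant polynomials $P_1,\dots,P_v$ on $V$, homogeneous of one degree $d\ge2$, whose only common zero is $0$. If $v=1$, we take $d$ to be the order of the character $V$.

For $j\ge0$, choose $\epsilon\in\{0,1\}$ so that
\[
i_j=j+1+2v-vd-\epsilon
\]
is even. Define $Y_j\subset\PP(V\oplus\C^{j+1+v+\epsilon})$, in coordinates $[y:z]$, by the equations
\[
P_s(y)=Q_s(z)\quad(1\le s\le v),\qquad\text{and}\qquad Q_0(z)=0\ \text{ if }\epsilon=1 .
\]
Here $Q_1,\dots,Q_v$ are generic forms of degree $d$, and $Q_0$ is a generic quadric.

There are no solutions with $z=0$, so $Y_j$ is smooth by Bertini's theorem. Its $H$-fixed set is the complete intersection $F_j=Y_j\cap\{y=0\}$. This has complex dimension $j$ and normal bundle $V\otimes\mathcal O(1)$. By adjunction, $\det TY_j=\mathcal O(i_j)\otimes\det V$, which has the square root $\mathcal O(i_j/2)\otimes\chi$. So $Y_j$ is a model of $(F_j,V\otimes\mathcal O(1),\chi)$.

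If $i_j>0$, then $Y_j$ is Fano. Yau's theorem \cite{Yau}, applied to an invariant positive representative of $c_1$, then gives a metric of positive Ricci curvature. It is invariant by uniqueness.

Spin and oriented bordism agree rationally. Write $\Omega_*=\Q[K,\mathbb HP^2,\mathbb HP^3,\dots]$ for the rational coefficient ring. Since $\int_{F_j}c_1(\mathcal O(1))^j\neq0$, the pairs $(F_j,\mathcal O(1))$ form an $\Omega_*$-basis of $\Omega_*(B\U(1))$. By the splitting principle and the K\"unneth formula, the $\Omega_*$-algebra $\cR$ is generated by two kinds of elements: the data of the $Y_j$, for all $V$ and $\chi$, and the points $\tau_\chi=(\mathrm{pt},0,\chi)$ with $\chi^2=1$. In particular, $\cR$ is spanned by data that have models.

Let $\cI\subset\cR$ be the span of the data that have a model with an invariant PSC metric. The product of such a model with any model has an invariant PSC metric, so $\cI$ is a homogeneous ideal. Put
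\[
\cQ=(\cR\otimes\C)/(\cI,[K]-2).
\]
The map $\Omega_*\to\cQ$ is the $\widehat A$-genus. Hence for each pair $(V,\chi)$ there is a unique series $\Theta_{V,\chi}\in\cQ[[x]]$ such that $(F,V\otimes L,\chi)$ maps to $\int_F\widehat A(F)\Theta_{V,\chi}(c_1L)$ for all line bundles $L$. By the K\"unneth formula,
\begin{equation}\label{eq multiplicative}
\Big(F,\bigoplus_iV_i\otimes L_i,\prod_i\chi_i\Big)\longmapsto\int_F\widehat A(F)\prod_i\Theta_{V_i,\chi_i}(c_1L_i).
\end{equation}
If $\chi^2\ne1$, write $\Theta_\chi$ for the series of the one-dimensional representation $\chi^2$ with label $\chi$. If $\chi^2=1$, put $\Theta_\chi=\tau_\chi G_1$, which has a simple pole.

\subsubsection*{Projective bundles}
Let $B$ be a closed spin manifold with trivial action. Let $L_i$ be squares of line bundles on $B$, with Chern classes $x_i$. Let $V_i$ be representations, and let $\chi_i^2=\det V_i$. Suppose that $\bigoplus V_i\otimes L_i$ has even rank. Then the vertical determinant bundle of $\PP(\bigoplus V_i\otimes L_i)$ has an equivariant square root, so this manifold is a model. Shrinking the fibres gives an invariant PSC metric.

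The datum of this model therefore vanishes in $\cQ$. The tuples $(B,L_1,L_2,\dots)$ span rational bordism, so integration over the fibres of the fixed set turns this vanishing into an identity of series. For $2m$ one-dimensional representations, the localisation formula for fibre integrals gives
\begin{equation}\label{eq relation}
\sum_{i=1}^{2m}\prod_{j\ne i}\Theta_{\chi_j/\chi_i}(x_j-x_i)=0 .
\end{equation}
For any $\zeta_1,\dots,\zeta_{2m}\in\U(1)$ we also have
\begin{equation}\label{eq residue}
\sum_{i=1}^{2m}\prod_{j\ne i}G_{\zeta_j/\zeta_i}(x_j-x_i)=0 .
\end{equation}
This is the residue theorem for the function $y\mapsto\prod_jG_{\zeta_j}(x_j-y)$, which has period $2\pi i$ and decays as $\operatorname{Re}y\to\pm\infty$.

\begin{lemma}\label{lem Q}
\begin{enumerate}[(i)]
\item If $\dim V\ge2$, then $\Theta_{V,\chi}=0$.
\item If $\chi^2$ has order $d\ge2$, then $\Theta_\chi=\sum_\zeta e_\zeta G_\zeta$, where $\zeta^{2d}=1$ and $\operatorname{Im}\zeta>0$. The coefficients $e_\zeta\in\cQ$ satisfy $e_\zeta^3=e_\zeta$, and $e_\zeta e_{\zeta'}=0$ for $\zeta\ne\zeta'$.
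\item The algebra $\cQ$ is a finite product of copies of $\C$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) If $v=\dim V$ is odd, then $\PP(V\otimes L\oplus\C)$ has datum $(B,V\otimes L,\chi)$. So $\Theta_{V,\chi}=0$.

If $v$ is even, then $\PP(V\otimes L_0\oplus L_1\oplus L_2)$ gives
\[
G_1(x_2-x_1)\big(\Theta_{V,\chi}(x_0-x_1)-\Theta_{V,\chi}(x_0-x_2)\big)=0 .
\]
So $\Theta_{V,\chi}$ is constant. Take $j=v(d-1)$. Then $i_j=v>0$, and $F_j$ is a complete intersection of positive even complex dimension with trivial canonical bundle. Its $\widehat A$-genus equals its holomorphic Euler characteristic, which is $2$. The model $Y_j$ therefore gives $2\Theta_{V,\chi}=0$.

(ii) Here $i_j>0$ for all $j\ge d-1$. So $\Theta=\Theta_\chi$ satisfies
\[
\int_{F_j}\widehat A(F_j)\,\Theta\big(c_1\mathcal O(1)\big)=0\qquad(j\ge d-1).
\]
These equations determine a series from its first $d-1$ coefficients. Each of the $d-1$ series $G_\zeta$ satisfies them too. Indeed, its integral is the equivariant index of a lift of $y\mapsto\zeta^2y$ on $Y_j$, which vanishes by the Lichnerowicz formula. The $G_\zeta$ have distinct poles, so they are linearly independent and form a basis of the solutions. This gives the expansion.

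For $m=1$, relation \eqref{eq relation} says that $\Theta_{\chi^{-1}}(-x)=-\Theta_\chi(x)$. For the labels $(1,1,1,\chi)$, it then reads
\[
\Theta_\chi(u_1)\Theta_\chi(u_2)\Theta_\chi(u_3)=\sum_{i=1}^3\Theta_\chi(u_i)\prod_{j\ne i}G_1(u_i-u_j).
\]
The right-hand side is linear in $\Theta_\chi$, and each $G_\zeta$ satisfies the same equation by \eqref{eq residue}. So the right-hand side equals $\sum_\zeta e_\zeta G_\zeta(u_1)G_\zeta(u_2)G_\zeta(u_3)$. Comparing coefficients gives $e_\zeta^3=e_\zeta$, and $e_\zeta^2e_{\zeta'}=0$ for $\zeta\neq\zeta'$. Hence also $e_\zeta e_{\zeta'}=0$.

(iii) By (i) and (ii), $\cQ$ is generated by the $e_\zeta$ and the $\tau_\chi$. These are finitely many commuting elements, each satisfying $e^3=e$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop finite}]
Let $\varphi\colon\cQ\to\C$ be an algebra homomorphism that does not vanish on $\cR^{\mathrm{ad}}$. We show that it agrees there with $\widehat A_h$ for some generator $h$ of $H$.

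Let $\tilde A_0$ be the set of $\chi$ with $\varphi(\Theta_\chi)\ne0$. It contains every $\chi$ with $\chi^2=1$. By Lemma \ref{lem Q}(ii) and the identity $G_{-\zeta}=-G_\zeta$, each $\chi\in\tilde A_0$ has $\varphi(\Theta_\chi)=G_{\zeta(\chi)}$ for a unique $\zeta(\chi)\in\U(1)$. Moreover, $\zeta(\chi)^2=1$ only if $\chi^2=1$.

Let $\chi,\psi\in\tilde A_0$, and apply $\varphi$ to \eqref{eq relation} with labels $(1,1,\chi,\psi)$. The result is a linear equation for $\varphi(\Theta_{\psi/\chi})(x_4-x_3)$. Its coefficient is
\[
G_{\zeta(\chi)}(x_3-x_1)G_{\zeta(\chi)}(x_3-x_2)-G_{\zeta(\psi)}(x_4-x_1)G_{\zeta(\psi)}(x_4-x_2)\ne0 .
\]
By \eqref{eq residue}, its solution is $G_{\zeta(\psi)/\zeta(\chi)}$. So $\tilde A_0$ is a subgroup and $\zeta$ is a homomorphism.

The map $\varphi$ is non-zero on some faithful datum that is a sum as in \eqref{eq multiplicative}. By Lemma \ref{lem Q}(i), the group $H$ therefore acts faithfully on a sum of characters $\chi_i^2$ with $\chi_i\in\tilde A_0$. So $H$ is abelian, these characters generate $A$, and $\tilde A_0=\tilde A$. Thus $\zeta$ defines an element $(h,\zeta)\in\tilde H$. No non-trivial character of $H$ is trivial at $h$, so $h$ generates $H$. Comparing \eqref{eq multiplicative} with \eqref{eq form} gives $\varphi=\widehat A_h$ on $\cR^{\mathrm{ad}}$.

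It follows that every homomorphism $\cQ\to\C$ kills $x$. By Lemma \ref{lem Q}(iii), $x=0$ in $\cQ$. So $x$ is divisible by $[K]-2$ in the graded ring $\cR/\cI$. Comparing homogeneous parts shows that $[K]^kx\in\cI$ for some $k$.

On a connected model, the kernel of the fibre representation is constant, since it is the kernel of the action. The label is constant modulo $A$, since its class describes how $\ker(\tilde H\to H)$ acts on the spin structure. The ring $\cR$ splits additively according to these two invariants. Hence $[K]^kx$ is a rational combination of data of connected PSC models that are faithful and have labels in $A$. These models are admissible $H$-spin manifolds. Clearing denominators, and reversing orientations where necessary, finishes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thm main2}}
Let $H\subset\Gamma$ be a finite subgroup, with normaliser $N$ and centraliser $C$. The index $[N:C]$ is finite. Consider $N$-vector bundles $E\to F$ with an $N$-spin structure on the total space, such that:
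\begin{itemize}
\item $H$ acts trivially on $F$, and $N/H$ acts freely, properly and cocompactly;
\item $E^H=0$, and the fibre representations of $H$ are faithful and of complex type.
\end{itemize}
Let $\mathcal F$ be the bordism group of such bundles, tensored with $\Q$.

The homology $H_*(BC,\Q)$ is the rational framed bordism of $BC$. For a framed manifold $B\to BC$, let $\tilde B$ be the associated $C$-cover. Induction along the multiplication map $C\times H\to N$ defines
\[
\pi\colon H_*(BC,\Q)\otimes\cR^{\mathrm{ad}}\to\mathcal F,\qquad[B]\otimes(F,E,\chi)\mapsto N\times_{C\times H}(\tilde B\times E).
\]
The kernel of $C\times H\to N$ acts freely on $\tilde B$, so the right-hand side is a manifold.

\begin{lemma}\label{lem onto}
The map $\pi$ is surjective.
\end{lemma}
\begin{proof}
Stabilise tangent bundles by a trivial summand of large rank. Each point of $F$ determines a homomorphism $\lambda\colon H\to\Spin(\R^m\oplus V)$ up to conjugacy, where $V$ is the fibre representation. The group $\mathcal F$ splits accordingly, so we may fix $\lambda$.

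Let $\mathcal G$ be the normaliser of the graph of $\lambda$ in $N\times\Spin(\R^m\oplus V)$, divided by that graph. The spin frames over $F$ in which $H$ acts by $\lambda$ form a principal $\mathcal G$-bundle over the closed manifold $F/N$. Its associated bundle with fibre $\R^m$ is the stable tangent bundle. Conversely, such a principal bundle determines $E$ and its $N$-spin structure. By the Pontryagin--Thom construction, the corresponding summand of $\mathcal F$ is the rational homology of $B\mathcal G$, twisted by the orientation character of $\R^m$.

Decompose $V$ into irreducible complex representations $V_i$. The orthogonal $H$-automorphisms of $V$ form a product of groups $\mathrm O(2k)$, $\U(k)$ and $\mathrm{Sp}(k)$. The scalars on the $V_i$ form a maximal torus of this product. Let $\mathbb T$ be the torus acting by the squares of these scalars; its action lifts to the spin group.

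The homomorphism $C\times\Spin(m)\times\mathbb T\to\mathcal G$ is composed of the inclusion of a maximal torus in one factor, a finite covering, and an inclusion of finite index. Each of these is surjective on the rational homology of classifying spaces. By the K\"unneth formula, the summand is spanned by the classes $\pi\big([B]\otimes(F,\bigoplus V_i\otimes L_i^2,\chi)\big)$. Here $\chi\in A$ is the square root of $\det V$ that corresponds to $\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm main2}]
That (ii) implies (i) follows from Corollary \ref{cor}, bordism invariance and $\widehat A(K)=2$.

Assume (i). We use induction on the number of conjugacy classes of subgroups of $\Gamma$ that have a fixed point in $M$. This number is finite by cocompactness, and it is zero only if $M$ is empty. Let $H$ be a maximal stabiliser. The normal bundle of $M^H$ then defines a class $[E]\in\mathcal F$.

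The finite group $N/C$ acts by conjugation on the domain of $\pi$, and $\pi$ is invariant. By Lemma \ref{lem onto} and averaging, $[E]=\pi(y)$ for an invariant element
\[
y=\sum_i[B_i]\otimes x_i .
\]
We may take the $[B_i]$ linearly independent and the $x_i$ homogeneous.

Suppose that $h$ generates $H$. Then $Z^h=C\supset H$ and $M^h=M^H$. As a $C$-space, each induced bundle is the disjoint union of $[N:C]$ conjugates of $(\tilde B_i\times x_i)/H$. Since $y$ is invariant, we get, for homogeneous $\alpha\in H^*(C,\C)$,
\[
0=\widehat A_h(M,\alpha)=\pm\frac{[N:C]}{|H|}\sum_i\langle\alpha,[B_i]\rangle\,\widehat A_h(x_i).
\]
So $\widehat A_h(x_i)=0$ for all $i$.

Thus Proposition \ref{prop finite} applies to every $x_i$, whether or not $H$ is cyclic. For suitable common $k$ and $l$, it gives admissible PSC manifolds $Y_i$ with data $l[K]^kx_i$. Put
\[
M'=\bigsqcup_i\Gamma\times_{C\times H}(\tilde B_i\times Y_i).
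\]
This is a proper, cocompact, admissible $\Gamma$-spin manifold, and its stabilisers are conjugate to subgroups of $H$. Scaling up the $B_i$ gives it an invariant PSC metric. The normal bundle of $(M')^H$ represents $l[K]^k[E]$.

Let $M_1$ be the disjoint union of $l$ copies of $M\times K^k$ and the manifold $-M'$. After passing to a further multiple, the normal bundle $E_1$ of $M_1^H$ bounds a bundle $E'$ of the kind used to define $\mathcal F$.

By maximality of $H$, distinct translates of $M_1^H$ are disjoint. So the induced disc bundle $\Gamma\times_ND(E_1)$ embeds in $M_1$. Attach $\Gamma\times_ND(E')$ along it to $M_1\times[0,1]$. This gives a proper cocompact $\Gamma$-spin bordism from $M_1$ to
\[
M_2=\big(M_1\setminus\Gamma\times_N\operatorname{int}D(E_1)\big)\cup\Gamma\times_NS(E'),
\]
where $S(E')$ is the sphere bundle.

The manifold $M_2$ is admissible. Every subgroup with a fixed point in $M_2$ has one in $M$, and $H$ has no fixed point in $M_2$. By Corollary \ref{cor} for $M'$ and bordism invariance, $M_2$ satisfies (i). By induction it satisfies (ii). Products of $M'$ with powers of $K$ have invariant PSC metrics, so $M$ satisfies (ii) as well.
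\end{proof}

\begin{remark}\label{rem example}
The cohomology of the centralisers is needed in Theorem \ref{thm main2}. Let $Z=\Z/3\times\Z$, and let $\Gamma=Z*_\Z F_2$, where the generator of $\Z$ is identified with the commutator of the two free generators. Let a generator $g$ of $\Z/3$ rotate the hexagonal torus $\Sigma$, equipped with its translation-invariant spin structure. Put $M=\Gamma\times_Z(\Sigma\times\R)$.

All fixed sets in $M$ are odd-dimensional, and $H^{>0}(\Gamma,\R)$ restricts to zero on $Z$. So all the genera in Conjecture \ref{conj} vanish. On the other hand, $g$ fixes a single vertex of the Bass--Serre tree, so $Z^g=Z$ and $M^g=\Sigma^g\times\R$. The three points of $\Sigma^g$ contribute equally. Hence $\widehat A_g(M,\alpha)\neq0$ for a generator $\alpha$ of $H^1(Z,\C)$, and (ii) fails.
\end{remark}

\end{document}
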